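\documentclass[a4paper,11pt]{article}

\usepackage{a4wide}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\law}{\underset{\mathcal{L}}{=}}

\title{On the triplet of the pseudo-Brownian bridge:\\
stable forests, a path transformation and a converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Rosenbaum and Yor found the joint law of three variables attached to the pseudo-Brownian bridge sampled at a uniform time. We extend their identity to the height process of the stable forest of any index $\alpha\in(1,2]$, where their factor $1/2$ becomes $1/\alpha$, and we lift it to an identity between whole paths. We also prove a converse: among non-negative self-similar Markov processes with an absolutely continuous jump measure, only the powers of reflecting Brownian motion satisfy such an identity.
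\end{abstract}

\section{Introduction and main results}\label{intro}

Throughout, $L$ is the local time at $0$ of the process under consideration and $\tau_l=\inf\{t,~L_t>l\}$. The variables $\Lambda,U,U_1,U_2,\dots$ are uniform on $[0,1]$, independent of each other and of this process. For a Brownian motion $B$, the pseudo-Brownian bridge of Biane, Le Gall and Yor \cite{BLY} is $B^\#_u=B_{u\tau_1}/\sqrt{\tau_1}$, $u\leq 1$. By computing Mellin transforms, Rosenbaum and Yor \cite{RY14} proved the equality in law
\begin{equation}\label{RY}
\big(B^\#_U,\tau_1^{-1/2},L_{U\tau_1}\big)\law\big(\tfrac12B_1,L_1,\Lambda\big).
\end{equation}
In \cite{RY15} they carried it over to the bridge, the meander and the three dimensional Bessel process. We ask here which other processes satisfy \eqref{RY}, and whether it extends to the whole path.\\

\noindent Fix $\alpha\in(1,2]$. Let $X$ be the L\'evy process without negative jumps such that $\E[e^{-\lambda X_t}]=e^{t\lambda^\alpha}$. Its height process \cite{LL,DL02} is the continuous version of the limit in probability
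$$H_t=\lim_{\varepsilon\to0}\frac1\varepsilon\int_0^t\mathbf 1_{\{X_s<\inf_{[s,t]}X+\varepsilon\}}ds.$$
It codes the stable forest of index $\alpha$, and its local time at $0$ is $L_t=-\inf_{[0,t]}X$. We set
$$H^\#_u=\frac{H_{u\tau_1}}{\tau_1^{1-1/\alpha}},\qquad u\leq1.$$

\begin{theorem}\label{triplet}
For every $\alpha\in(1,2]$,
$$\big(H^\#_U,\tau_1^{-1/\alpha},L_{U\tau_1}\big)\law\big(\tfrac1\alpha H_1,L_1,\Lambda\big).$$
\end{theorem}

\noindent For $\alpha=2$, the pair $(H,L)$ is distributed as $\sqrt2$ times the pair formed by $|B|$ and the local time of $B$. Scaling and symmetry then give back \eqref{RY}.\\

\noindent Theorem \ref{triplet} comes from a path transformation. Consider a countable family of pairs $(x_i,e_i)$, where $x_i\geq0$ is a height, the $e_i$ are excursions, and their durations are summable. The \emph{shuffle} of this family is defined as follows.
\begin{itemize}
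\item Draw independent uniform variables on $[0,1]$: one, $\eta_i$, for each index and one, $\Lambda_x$, for each distinct height $x$. Call $i$ \emph{left} if $\eta_i<\Lambda_{x_i}$ and \emph{right} otherwise.
\item List the left indices by increasing height, then the right indices by decreasing height. On each side, break ties by increasing $\eta_i$.
\item Let $W$ be the concatenation of the paths $x_i+e_i$ in this order, each one starting at the total duration of its predecessors. Let $V$ be the total duration of the left ones.
\end{itemize}
Now let $J_s=\min_{[s,1]}H$. On each connected component of $\{s\in(0,1),~H_s>J_s\}$, the process $J$ has a constant value $x_i$ and $H-J$ performs an excursion $e_i$. In the forest, these excursions code the subtrees attached to the ancestral line of the point visited at time $1$, together with the trees already explored, for which $x_i=0$. We contract this line by the factor $1/\alpha$ and leave the subtrees unchanged.

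\begin{theorem}\label{path}
Let $(W,V,\Lambda_0)$ be obtained by shuffling the family $(x_i/\alpha,e_i)$. Almost surely, $W$ extends to a continuous function on $[0,1]$ and $W_V=H_1/\alpha$. Moreover,
$$\big((H^\#_u)_{u\leq1},U,\tau_1^{-1/\alpha},L_{U\tau_1}\big)\law\big((W_u)_{u\leq1},V,L_1,\Lambda_0\big).$$
\end{theorem}

\noindent The shuffle does not affect occupation measures. This yields a version of \eqref{RY} with any number of samples.

\begin{corollary}\label{samples}
Let $\widetilde H_s=H_s-(1-\frac1\alpha)\min_{[s,1]}H$. Then
$$\big(H^\#_U,\tau_1^{-1/\alpha},L_{U\tau_1},(H^\#_{U_k})_{k\geq1}\big)\law\big(\tfrac1\alpha H_1,L_1,\Lambda,(\widetilde H_{U_k})_{k\geq1}\big).$$
For Brownian motion, with $\widetilde B_s=B_s-\frac12\,\mathrm{sgn}(B_1)\min_{[s,1]}|B|$,
$$\big(B^\#_U,\tau_1^{-1/2},L_{U\tau_1},(B^\#_{U_k})_{k\geq1}\big)\law\big(\tfrac12B_1,L_1,\Lambda,(\widetilde B_{U_k})_{k\geq1}\big).$$
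\end{corollary}

\noindent For $\alpha<2$ the process $H$ is not Markov, and one might expect Markov examples as well, such as Bessel processes. Let $Y$ be a Hunt process on $[0,\infty)$ started at $0$ and self-similar with index $\theta>0$, so that space scales as time to the power $\theta$. Assume that $0$ is regular and instantaneous. Then $(\tau_l)$ is a stable subordinator of some index $\beta\in(0,1)$; see \cite{Ri} for these processes. By Lamperti's representation \cite{La}, away from $0$ the process $\log Y^{1/\theta}$ is a time change of a possibly killed L\'evy process $\xi$. We call the L\'evy measure $\Pi$ of $\xi$ the \emph{jump measure} of $Y$. The converse needs only the first coordinate of \eqref{RY}, with an arbitrary constant $c>0$:
\begin{equation}\label{hyp}
\frac{Y_{U\tau_1}}{\tau_1^\theta}\law c\,Y_1.
\end{equation}

\begin{theorem}\label{converse}
Assume \eqref{hyp}. Then $c=\beta^{\theta/(1-\beta)}$ and $\beta\geq1/2$. Moreover, either $Y$ is distributed as a constant multiple of $|B|^{2\theta}$, or both of the following hold:
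\begin{itemize}
\item[(a)] the support of $\Pi$ is unbounded below and has a finite maximum $b>0$;
\item[(b)] $\Pi$ is not absolutely continuous, and if $\beta>1/2$ it has an atom at $b$.
\end{itemize}
\end{theorem}

\noindent Thus \eqref{hyp} characterizes the powers of reflecting Brownian motion within each of the following classes:
\begin{itemize}
\item processes with an absolutely continuous jump measure, which include the Bessel processes and the reflected stable processes;
\item processes with jumps of one sign only;
\item processes whose excursion measure is invariant under time reversal, since the support of $\Pi$ is then symmetric.
\end{itemize}
We know of no solution of \eqref{hyp} satisfying (a) and (b), but we have not proved that none exists.\\

\noindent The main tool behind Theorems \ref{triplet} and \ref{path} is the spinal decomposition of Duquesne and Le Gall \cite{DL02,DL05}, from which Theorem \ref{triplet} alone can also be checked by a short computation. The Brownian case has several close predecessors. Pitman and Yor \cite{PY} compared the excursions before $\tau_1$ with those before a fixed time; see also \cite[Lemma 13]{AP}. Bertoin and Pitman \cite{BP} turned a uniformly marked excursion into a meander ending at twice the height of the mark, which accounts for the factor $1/2$ by a transformation different from ours. Pitman \cite{Pi} described the bridge sampled at several uniform times. To our knowledge, the extension to $\alpha<2$, the transformation of Theorem \ref{path} and the converse are new.\\

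\noindent Theorems \ref{triplet} and \ref{path} are proved in Section \ref{proof1}, and Theorem \ref{converse} in Section \ref{proof2}, with one analytic lemma left to the appendix. Section \ref{appli} derives Corollary \ref{samples} and two explicit formulas.

\section{Proof of Theorems \ref{triplet} and \ref{path}}\label{proof1}

\subsection{Step 1: Removing the random scaling}

This step applies both to $Z=Y$ and to $Z=H$, for which $\beta=1/\alpha$ and $\theta=1-1/\alpha$. In both cases $(Z_{rt},L_{rt})_{t\geq0}\law(r^\theta Z_t,r^\beta L_t)_{t\geq0}$ and the zero set is Lebesgue negligible. The excursions, indexed by local time, form a Poisson measure with intensity $dl\,N(de)$. We write $\zeta$ for the duration of an excursion and normalize $L$ so that $N(1-e^{-q\zeta})=q^\beta$, which is already the case for $H$ \cite[Chapter 1]{DL02}. Let $Z^\#_u=Z_{u\tau_1}/\tau_1^\theta$, and let $N^\bullet(de,ds)=N(de)\mathbf 1_{\{0<s<\zeta\}}ds$ be the measure of marked excursions. Define two $\sigma$-finite measures by
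$$\Q(F)=\int_0^\infty dt\,\E\big[F(Z|_{[0,t]},L_t)\big],\qquad
\Q^\bullet(F)=\int_0^\infty\frac{dl}l\,\E\Big[\int_0^{\tau_l}ds\,F\big(Z|_{[0,\tau_l]},s,l,L_s/l\big)\Big].$$

\begin{lemma}\label{scaling}
(i) The measures $\Q$ and $\beta^{-1}\Q^\bullet$ are the respective images of $dt\otimes\PP$ under
$$\big(t^\theta Z_{\cdot/t}|_{[0,t]},\,t^\beta L_1\big)\qquad\text{and}\qquad\big(t^\theta Z^\#_{\cdot/t},\,tU,\,t^\beta\tau_1^{-\beta},\,L_{U\tau_1}\big).$$
(ii) Take $l$ under Lebesgue measure on $(0,\infty)$, a Poisson measure of excursions on $[0,l]$ with intensity $dr\,N(de)$ and, independently, $(e,s)$ under $N^\bullet$. Appending $e|_{[0,s]}$ at local time $l$ produces $\Q$. Inserting instead the marked excursion $(e,s)$ at local time $\Lambda l$ produces $\Q^\bullet$, with last coordinate $\Lambda$.
\end{lemma}

\begin{proof}
Part (i) for $\Q$ is the scaling property. For $\Q^\bullet$, write $s=U\tau_l$ and use scaling to replace $\tau_l$ by $t=l^{1/\beta}\tau_1$. Then $\tau_l\,dl/l$ becomes $\beta\,dt$. For (ii), split the time integrals over the excursion intervals and apply the Palm formula for Poisson measures. For $\Q^\bullet$, the local time $r$ of the marked excursion comes with weight $dr/l$ on $[0,l]$.
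\end{proof}

\subsection{Step 2: The ancestral line of the mark}

Now let $Z=H$. Let $(S^-,S^+)$ be the bivariate subordinator with
\begin{equation}\label{biv}
\E\big[e^{-\lambda S^-_x-\mu S^+_x}\big]=\exp\Big(-x\,\frac{\lambda^\alpha-\mu^\alpha}{\lambda-\mu}\Big),
\end{equation}
the quotient being a derivative when $\lambda=\mu$, and put $S=S^-+S^+$. The next statement is \cite[Lemma 3.4]{DL05}, also recalled in \cite[Section 3]{DL09}. We have written it in terms of excursions, using the invariance of $N$ under time reversal \cite[Corollary 3.1.6]{DL02}.

\begin{proposition}[Duquesne and Le Gall]\label{DLG}
Under $N^\bullet$, the height $a$ of the mark is distributed according to Lebesgue measure, and given $a$ the marked excursion can be built as follows. Given $(S^-,S^+)$, let $\mathcal N^-$ and $\mathcal N^+$ be independent Poisson measures with intensities $\mathbf 1_{[0,S^\pm_a]}(r)\,dr\,N(de)$. Give an atom $(r,e)$ of $\mathcal N^\pm$ the height $x=\inf\{y,~S^\pm_y>r\}$. The path before the mark is the concatenation of the pieces $x+e$ of $\mathcal N^-$ by increasing $r$. The path after the mark is the concatenation of those of $\mathcal N^+$ by decreasing $r$.
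\end{proposition}

\noindent For a subordinator $\Sigma$, let $\D_\Sigma$ be the following measure on triples $(l,a,\mathcal N)$. The pair $(l,a)$ is distributed according to Lebesgue measure on $(0,\infty)^2$. Given $(l,a)$ and $\Sigma$, the point measure $\mathcal N$ is Poisson with intensity
$$\big(l\,\delta_0(dx)+\mathbf 1_{[0,a]}(x)\,d\Sigma_x\big)N(de).$$

\begin{lemma}\label{shuffle}
(i) Under $\Q$, let $(x_i,e_i)$ be defined as in Section \ref{intro}, with the duration $t$ in place of $1$. Then $(L_t,H_t,\sum_i\delta_{(x_i,e_i)})$ has distribution $\D_{S^-}$.\\
(ii) Under $\D_S$, shuffle the atoms of $\mathcal N$. Then $W$ extends continuously, $W_V=a$, and $(W,V,l,\Lambda_0)$ has distribution $\Q^\bullet$.
\end{lemma}

\begin{proof}
Combine Lemma \ref{scaling}(ii) with Proposition \ref{DLG}. Since $S^-$ is strictly increasing, the height of an atom of $\mathcal N^-$ is a continuous non-decreasing function of $r$. Hence the excursions above the future minimum are the atoms of $\mathcal N^-$ and, at height $0$, the complete excursions. This gives (i).

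For (ii), start from $\Q^\bullet$. Let $\mathcal N$ collect the atoms of $\mathcal N^-$ and $\mathcal N^+$ with their heights, and the unmarked excursions with height $0$. By superposition, $(l,a,\mathcal N)$ has distribution $\D_S$. It remains to show that, given this triple, the pieces are arranged by the shuffle.

Suppose that $\alpha<2$. The exponent in \eqref{biv} equals $\int_0^1\alpha(v\lambda+(1-v)\mu)^{\alpha-1}dv$. Therefore $(S^-,S^+)$ is obtained from the driftless subordinator $S$ by splitting each jump $y$ into $(vy,(1-v)y)$, with independent uniform variables $v$. Fix a jump of size $y$ at a height $x\leq a$. The atoms of height $x$ come from two intervals, of lengths $vy$ and $(1-v)y$. Put these intervals end to end, oriented as the path visits them, and rescale the result to $[0,1]$. The positions $\eta$ and the excursions $e$ then form a Poisson measure with intensity $y\,d\eta\,N(de)$, whatever the value of $v$. A piece precedes the mark exactly when $\eta<v$, and on each side the pieces are visited by increasing $\eta$. Given the jumps, these Poisson measures are independent. This is the shuffle, with $\Lambda_x=v$.

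Suppose that $\alpha=2$. Then $S^\pm_x=x$, so the positive heights are distinct. Given $\mathcal N$, the corresponding pieces are left or right independently with probability $1/2$, again as in the shuffle.

Finally, for every $\alpha$, the argument given for a jump applies at height $0$, with $(l,\Lambda)$ in place of $(y,v)$.
\end{proof}

\subsection{Step 3: End of the proof}

By \eqref{biv}, the Laplace exponents of $S^-$ and $S$ are $\lambda^{\alpha-1}$ and $\alpha\lambda^{\alpha-1}$. Hence
$$(S_x)_{x\geq0}\law(S^-_{\alpha x})_{x\geq0}.$$
So dividing $a$ and all the heights by $\alpha$ maps $\D_{S^-}$ to $\alpha\D_S$, the prefactor being the Jacobian in $a$. By Lemma \ref{shuffle}, contraction followed by the shuffle maps $\Q$ to $\alpha\Q^\bullet=\beta^{-1}\Q^\bullet$. It also produces a continuous path with $W_V=H_t/\alpha$.

This transformation preserves the duration $t$ and the local time $l$, and it commutes with scaling. Restrict both measures to $1\leq t\leq2$ and rescale to unit duration. Lemma \ref{scaling}(i) then gives Theorem \ref{path}. Theorem \ref{triplet} follows, because $W_V=H_1/\alpha$ and $\Lambda_0$ is independent of $X$.\qed

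\section{Proof of Theorem \ref{converse}}\label{proof2}

Replacing $Y$ by $Y^{1/\theta}$, we assume that $\theta=1$. Define $\psi$ by $e^{t\psi(s)}=\E[e^{s\xi_t}]$, with $e^{\xi_t}=0$ after killing. Started from $x$, the process $Y$ hits $0$ at a time distributed as $xI$, where $I=\int_0^\infty e^{\xi_t}dt$. Let $m$ be independent of $I$, with the law of $e_1$ under $N(\,\cdot\,|\,\zeta>1)$. We set
$$M(s)=\E[I^s],\qquad K(s)=\E[m^s].$$

\noindent We repeatedly use Landau's theorem \cite[Chapter II]{Wi}: the finite endpoints of the interval of convergence of the Laplace transform of a positive measure are singularities. Thus, if $e^\psi$, $M$ or $K$ continues analytically along a real interval, the expectation defining it is finite there and equals the continuation.

\subsection{Step 1: A functional equation}

We begin with two known relations, for which see \cite{ABC,BY,Ri}. By the Markov property, $\PP[mI>t]=N(\zeta>1+t)/N(\zeta>1)=(1+t)^{-\beta}$. Therefore $K$ and $M$ are finite on $(-1,\beta)$, and
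\begin{equation}\label{pareto}
K(s)M(s)=\frac{\Gamma(1+s)\Gamma(\beta-s)}{\Gamma(\beta)},\qquad-1<s<\beta.
\end{equation}
Let $0<s<\beta$. Integrating the derivative of $t\mapsto(\int_t^\infty e^{\xi_u}du)^s$ and using the independence of increments gives $M(s)=sM(s-1)\int_0^\infty e^{t\psi(s)}dt$. Hence $\psi(s)<0$ and, by \eqref{pareto},
\begin{equation}\label{rec}
\psi(s)=-s\,\frac{M(s-1)}{M(s)}=(s-\beta)\frac{K(s)}{K(s-1)},\qquad0<s<\beta.
\end{equation}

\noindent We introduce two Laplace transforms of probability measures on $(0,\infty)$:
$$h(x)=\E[e^{-xI}],\qquad g(x)=\frac{\E[m^{\beta-1}e^{-x/m}]}{K(\beta-1)}.$$
By scaling, $N(e_s\in\cdot,\,s<\zeta)=N(\zeta>1)s^{-\beta}\PP[sm\in\cdot]$. With $C_0=N(\zeta>1)K(\beta-1)$, a change of variable and the Markov property give, for $f\geq0$,
$$N^\bullet\big(f(e_s)e^{-s}\big)=C_0\int_0^\infty f(x)g(x)\frac{dx}{x^\beta},\qquad N^\bullet\big(f(e_s)e^{-\zeta}\big)=C_0\int_0^\infty f(x)g(x)h(x)\frac{dx}{x^\beta}.$$
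On the other hand, Lemma \ref{scaling} and $\int_0^\infty\E[e^{-\tau_l}]dl=1$ give
$$N^\bullet\big(f(e_s)e^{-\zeta}\big)=\beta\int_0^\infty e^{-t}\E[f(tY^\#_U)]dt,\qquad N^\bullet\big(f(ce_s)e^{-s}\big)=\int_0^\infty e^{-t}\E[f(tcY_1)]dt.$$
So \eqref{hyp} implies $g(x)h(x)=\beta c^{\beta-1}g(x/c)$. Letting $x\to0$ yields $c=\beta^{1/(1-\beta)}$. With $\kappa=1/c>1$, we obtain
\begin{equation}\label{fe}
g(\kappa x)=g(x)h(x),\qquad x\geq0.
\end{equation}

\subsection{Step 2: Two inequalities}

Since $h(x)\to0$ as $x\to\infty$, equation \eqref{fe} shows that $g$ decays faster than any power. Thus
\begin{equation}\label{G}
G(z)=\int_0^\infty x^{z-1}g(x)dx=\Gamma(z)\frac{K(\beta-1+z)}{K(\beta-1)}
\end{equation}
is finite for all $z>0$. By Landau's theorem, $\psi$ is finite on $(0,\infty)$ and is given there by the last expression in \eqref{rec}. In particular $\psi(\beta)=0$ and $G(z+1)=\psi(\beta+z)G(z)$. By convexity, $z\mapsto\psi(\beta+z)$ is an increasing bijection of $(0,\infty)$.

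Let $r_0=\sup\{r,~M(-r)<\infty\}\geq1$. Let $b$ be the supremum of the support of $\Pi$ if $\Pi$ charges $(0,\infty)$, and $b=0$ otherwise.

\begin{lemma}\label{ineq}
For every $z>0$,
\begin{equation}\label{jensen}
h\big(\psi(\beta+z)\big)\leq\kappa^{-z}.
\end{equation}
Moreover, if $b>0$, then $b$ and $r_0$ are finite and $b\,r_0\leq\log\kappa$.
\end{lemma}

\begin{proof}
The probability measure $\nu_z(dx)=x^{z-1}g(x)dx/G(z)$ has mean $\psi(\beta+z)$, and \eqref{fe} gives $\int h\,d\nu_z=\kappa^{-z}$. As $h$ is convex, \eqref{jensen} is Jensen's inequality.

Let $0<r<r_0$. Then $h(x)\leq Ax^{-r}$ for some constant $A$. For $z>r+1$, the log-convexity of $G$ yields
$$\kappa^{-z}\leq A\frac{G(z-r)}{G(z)}\leq A\Big(\frac{G(z-r-1)}{G(z-r)}\Big)^r=A\,\psi(\beta+z-r-1)^{-r}.$$
Hence $\psi(s)=O(\kappa^{s/r})$ as $s\to\infty$. If $0<b'<b$, the L\'evy--Khintchine formula gives $\psi(s)\geq e^{b's}$ for large $s$. So $b'r\leq\log\kappa$.
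\end{proof}

\subsection{Step 3: The range of $\beta$}

\begin{lemma}\label{range}
The process $\xi$ is not killed and $\beta\geq1/2$. If $\beta>1/2$, then $r_0<\infty$ and $M$ has a pole at $-r_0$.
\end{lemma}

\begin{proof}
For $0<s<\beta$, Fubini's theorem and \eqref{rec} give
\begin{align}
\int_0^\infty\frac{1-h(x)}{x^{1+s}}dx&=-\frac{\Gamma(1-s)M(s-1)}{\psi(s)},\label{Ah}\\
\int_0^\infty\frac{1-g(x)}{x^{1+s}}dx&=-\frac{\Gamma(1-s)K(\beta-s)}{K(\beta-1)\psi(\beta-s)}.\nonumber
\end{align}
Both $1-h$ and $1-g$ are $O(x^s)$ at $0$ for every $s<\beta$. Therefore
$$R(s)=\int_0^\infty\frac{(1-h(x))(1-g(x))}{x^{1+s}}dx\qquad\text{and}\qquad D(s)=M(s-1)+\frac{\psi(s)R(s)}{\Gamma(1-s)}$$
are analytic along $(0,2\beta)$. By \eqref{fe}, $1-g(\kappa\,\cdot)=(1-h)+(1-g)-(1-h)(1-g)$. Integrating this against $x^{-1-s}dx$, we get
\begin{equation}\label{reflect}
\psi(\beta-s)=\frac{(\kappa^s-1)K(\beta-s)\psi(s)}{K(\beta-1)D(s)},\qquad0<s<\beta.
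\end{equation}
In particular $D>0$ on $(0,\beta)$, and also $D(\beta)=M(\beta-1)>0$. Letting $s\uparrow\beta$ gives $\psi(0+)=0$, so there is no killing.

We claim that $R(s)\to\infty$ as $s\uparrow2\beta$. By \eqref{fe} and the concavity of $1-h$, we have $1-g(x)\geq1-h(x/\kappa)\geq(1-h(x))/\kappa$. The Cauchy--Schwarz inequality then gives
$$\Big(\int_0^1\frac{1-h(x)}{x^{1+\beta-2\varepsilon}}dx\Big)^2\leq\frac{\kappa}{2\varepsilon}R(2\beta-2\varepsilon).$$
Since $\psi(\beta-2\varepsilon)=O(\varepsilon)$, formula \eqref{Ah} shows that the left side is at least a positive constant times $\varepsilon^{-2}$ for small $\varepsilon$. The claim follows.

Assume now that $\beta\neq1/2$. Then $|D(s)|\to\infty$ as $s\uparrow2\beta$. If $D$ had no zero in $(\beta,2\beta)$, Landau's theorem would extend \eqref{reflect} to $0<s<2\beta$, and $\psi(u)$ would tend to $0$ as $u\downarrow-\beta$. This is impossible, because $\psi$ is convex, vanishes at $0$ and is negative on $(0,\beta)$. So $D$ has a first zero $p\in(\beta,2\beta)$.

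If $\beta<1/2$, both terms of $D$ are positive on $(\beta,2\beta)$, a contradiction. If $\beta>1/2$, then \eqref{reflect} shows that $\psi$ is finite on $(\beta-p,\infty)$ and has a pole at $\beta-p\in(-1,0)$. By $M(s-1)=-\psi(s)M(s)/s$ and Landau's theorem, $r_0=1+p-\beta$ and $M$ has a pole at $-r_0$.
\end{proof}

\subsection{Step 4: The case without upward jumps}

Assume that $b=0$. Then $\psi(s)=O(s^2)$ as $s\to\infty$, so \eqref{jensen} gives $h(x)\leq e^{-\varepsilon\sqrt x}$ for some $\varepsilon>0$ and all large $x$. From
\begin{equation}\label{F}
\Gamma(r)M(-r)=\int_0^\infty x^{r-1}h(x)dx
\end{equation}
we deduce that $r_0=\infty$ and that $\log M(-n)\leq Cn\log n$ for large $n$. By \eqref{rec} and Landau's theorem, $\psi(-n)=nM(-n-1)/M(-n)$ for all $n\geq1$. If $\Pi$ charged $(-\infty,0)$, then $\psi(-n)$ would grow at least exponentially, and $\log M(-n)$ at least quadratically. Hence $\Pi=0$, and $\psi(s)=\delta s(s-\beta)$ for some $\delta>0$.

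By Dufresne's identity (see \cite{BY}), $1/(\delta I)$ has the gamma law with parameter $\beta$. Then \eqref{pareto} shows that $m/\delta$ is standard exponential, so $g=h$. Equation \eqref{fe} becomes $h(\kappa x)=h(x)^2$. As $1-h(x)\sim Cx^\beta$ at $0$, this forces $\kappa^\beta=2$. Since $\kappa^{1-\beta}=1/\beta$, the number $t=1/\beta>1$ solves $2^{t-1}=t$, so $t=2$.

Thus $\psi(s)=\delta s(s-1/2)$, which is the Lamperti exponent of $\delta B^2/2$. This process and $Y$ have the same semigroup when killed at $0$ and, by \eqref{pareto}, the same entrance law. They therefore have the same excursion measure, hence the same law.

\subsection{Step 5: End of the proof}

Assume that $b>0$. By Lemma \ref{ineq}, $b$ and $r_0$ are finite. If the support of $\Pi$ were bounded below, then $\psi(s)/s$ would be entire, and $M(s-1)=-\psi(s)M(s)/s$ would continue $M$ analytically along the whole negative half-line. Landau's theorem would give $r_0=\infty$. This proves (a).

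Suppose that $\Pi(\{b\})=0$. By dominated convergence, $\psi(\beta+z)=o(e^{bz})$ as $z\to\infty$. With $x=\psi(\beta+z)$, Lemma \ref{ineq} gives
$$x^{r_0}h(x)\leq\psi(\beta+z)^{r_0}\kappa^{-z}\longrightarrow0.$$
By \eqref{F}, $(r_0-r)M(-r)\to0$ as $r\uparrow r_0$. So $M$ has no pole at $-r_0$ unless $\Pi$ has an atom at $b$.

If $\beta>1/2$, there is such a pole by Lemma \ref{range}, hence an atom. If $\Pi$ were absolutely continuous, $M$ would be meromorphic on $\mathbb C$ by Lemma \ref{mero} of the appendix. The singularity at $-r_0$ provided by Landau's theorem would then be a pole, and $\Pi$ would have an atom, which is absurd. This proves (b).\qed

\section{Applications}\label{appli}

\subsection{Sampling at several times}

We prove Corollary \ref{samples}. On the $i$-th interval of the decomposition, $\widetilde H$ equals $x_i/\alpha+e_i$, and these intervals have total length $1$. So $W$ and $\widetilde H$ have the same occupation measure. This measure is a function of $X$, hence independent of $\Lambda_0$. Given the path, its values at the times $U_k$ are independent samples from its occupation measure, and the first identity follows from Theorem \ref{path}.

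For the second identity, apply the transformation to $|B|$. Give each piece of height $0$ the sign it has in $B$. The other pieces form the excursion of $W$ straddling $V$; give them the sign of $B_1$. Given $|B|$ and the shuffle, these signs are independent and symmetric. The signed path is thus a pseudo-Brownian bridge, and it has the occupation measure of $\widetilde B$.\qed

\subsection{The Mellin transform of the triplet}

\begin{proposition}
For $u,v\geq0$ and $0\leq w\leq1$,
$$\E\big[(H^\#_U)^u\,\tau_1^{-v/\alpha}\,\mathbf 1_{\{L_{U\tau_1}\leq w\}}\big]=\frac{w\,\Gamma(1+u)\Gamma(1+v)}{\alpha^u\,\Gamma\big(1+u(1-\frac1\alpha)+\frac v\alpha\big)}.$$
\end{proposition}

\begin{proof}
By Lemma \ref{shuffle}(i), given $(l,a)$ the duration $t$ satisfies $\E[e^{-t}]=e^{-l}\E[e^{-S^-_a}]=e^{-l-a}$. Hence $\int_0^\infty e^{-t}\E[H_t^uL_t^v]dt=\Gamma(1+u)\Gamma(1+v)$. Conclude by scaling and Theorem \ref{triplet}.
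\end{proof}

\subsection{A centered stable functional}

Elie, Rosenbaum and Yor \cite{ERY} showed that $B_{UT}/\sqrt T$ is centered when $T$ is a first passage time of $B$. Since $\tau_1$ is the first passage time of $X$ below $-1$, the following result extends theirs.

\begin{proposition}
For $p>0$,
$$\E\Big[\frac{X_{U\tau_1}}{\tau_1^p}\Big]=\frac{(\alpha-1-\alpha p)\,\Gamma(\alpha p)}{2\,\Gamma(1+p)}.$$
In particular, $X_{U\tau_1}/\tau_1^{1-1/\alpha}$ is centered.
\end{proposition}

\begin{proof}
In Proposition \ref{DLG}, $S_a^+$ is the value of $X+L$ at the marked time \cite[Section 3.1]{DL02}. Let $q=\mu^\alpha$. The Palm formula and the symmetry of $(S^-,S^+)$ give
$$\E\Big[e^{-q\tau_1}\int_0^{\tau_1}X_sds\Big]=e^{-\mu}\int_0^\infty\E\Big[\frac{S_a-1}2\,e^{-\mu S_a}\Big]da=\frac{e^{-\mu}}{2\alpha\mu^{\alpha-1}}\Big(\frac{\alpha-1}\mu-1\Big).$$
Now integrate against $q^pdq/\Gamma(1+p)$. The contributions of $X+L$ and of $L$ are separately finite, which justifies Fubini's theorem.
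\end{proof}

\section{Conclusion and future work}

The identity \eqref{RY} is the case $\alpha=2$ of a relation between two ancestral lines in a stable forest. In law, subtrees accumulate $\alpha$ times faster along the line of a marked point than along the explored side of that line. This gives examples for every index $\beta=1/\alpha$ in $[1/2,1)$. By Theorem \ref{converse}, there is no non-negative Markov example with $\beta<1/2$, and none other than the Brownian one with an absolutely continuous jump measure. It remains open whether \eqref{hyp} has a solution whose jump measure satisfies (a) and (b). We expect that it does not.

\appendix
\section*{Appendix}

\section{Meromorphic continuation of $M$}

\begin{lemma}\label{mero}
In the setting of Section \ref{proof2}, assume \eqref{hyp} and suppose that $\Pi$ is non-zero and absolutely continuous. Then $M$ extends meromorphically to $\mathbb C$.
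\end{lemma}

\begin{proof}
By Step 2 of Section \ref{proof2}, $\psi$ is analytic on $\Re z>0$. We first show that it is bounded away from $0$ at infinity in each strip $0<s_1\leq\Re z\leq s_2$. If $\Pi$ is finite, $\psi(z)$ is the sum of a polynomial with constant term $-\Pi(\R)\neq0$ and of $\int e^{zy}\Pi(dy)$. By the Riemann--Lebesgue lemma, this integral tends to $0$ at infinity, uniformly in the strip. If $\Pi$ is infinite, the same lemma gives
$$\psi(s)-\Re\psi(s+it)\geq e^{-s_2}\int_{|y|\leq1}(1-\cos ty)\,\Pi(dy)\longrightarrow\infty\qquad\text{as }|t|\to\infty.$$

Let $F(z)=\Gamma(z)M(-z)$ be the Mellin transform of $h$. In the strip $-\beta<\Re z<1$, its only pole is at $0$, simple with residue $1$. It decays exponentially as $|\Im z|\to\infty$, uniformly in closed substrips. By \eqref{rec}, $F(z)=F(z+1)/\psi(-z)$. This continues $F$ meromorphically to $\Re z<1$, with finitely many poles in each vertical strip and the same decay. We may therefore shift the contour in the Mellin inversion formula. For every $A>0$, we obtain a finite expansion
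\begin{equation}\label{expansion}
h(x)=1+\sum_jc_j\,x^{z_j}(\log x)^{k_j}+O(x^A)\qquad\text{as }x\to0,
\end{equation}
where $\Re z_j\geq\beta$ and the $k_j$ are non-negative integers.

Iterating \eqref{fe} gives
$$g(x)=\exp\Big(\sum_{n\geq1}\log h(\kappa^{-n}x)\Big).$$
By Taylor's formula, $\log h$ has expansions of the form \eqref{expansion}, without the constant term. Summation over $n$ turns each term $x^z(\log x)^k$ into $x^z$ times a polynomial in $\log x$, and it preserves the remainder $O(x^A)$. Exponentiating, we find that $g$ has an expansion of the form \eqref{expansion} for every $A$. Since $g$ also decays faster than any power at infinity, its Mellin transform $G$ extends meromorphically to $\mathbb C$. The same then holds for $K$ by \eqref{G}, and for $M$ by \eqref{pareto}.
\end{proof}

\end{document}
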